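\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\tilde{\mathcal M}}
\newcommand{\Bl}{\mathcal B_l}
\newcommand{\HU}{\mathrm H_U}
\newcommand{\bk}{\mathrm{bk}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\Obu}{O^{\mathrm{bu}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\title{The Drinfeld center of a boundary state\\ in $2$-D quantum spin systems}
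\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ogata associated a $C^*$-tensor category $\M$ with a boundary state of a
two-dimensional quantum spin system. She identified the bulk anyon category with
the part of the Drinfeld center of $\M$ that obeys an asymptotic constraint.
We remove the two boundary Haag duality assumptions from her theorem.
If the bulk has the approximate split property and a finite two-cone index,
we show that its anyon category is modular, and that her homogeneity and
non-triviality assumptions hold for every boundary state.
If, in addition, the two ends of the boundary are statistically independent,
we remove the asymptotic constraint: the bulk category is the whole Drinfeld center.
Without independence this fails, even under all of Ogata's assumptions.
\end{abstract}

\section{Introduction}
Kitaev's models \cite{Ki} led to a description of topological order by a braided
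tensor category of anyons. Naaijkens \cite{N12,N13} studied this category for the
toric code by the methods of DHR theory. Ogata \cite{MTC} constructed it for
gapped ground states with approximate Haag duality.

Kitaev and Kong \cite{KK} proposed that the bulk category is the Drinfeld center of
the category of excitations on a gapped boundary. Wallick \cite{Wa} worked out the
boundary sectors of the toric code. A model independent formulation was given by
Ogata \cite{Og}. She defined boundary states and a boundary category $\M$, and proved
that the bulk category is equivalent to a subcategory $\Z_a(\M)$ of the center $\Z(\M)$.
This subcategory is singled out by an asymptotic constraint on half-braidings.
The constraint refers to positions of cones, so it is not determined by the tensor category $\M$.

In this paper we prove the correspondence for $\Z(\M)$ itself (Theorem \ref{C}).
We ask that the bulk have the approximate split property and a finite two-cone index.
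The only condition on the boundary state is a split property between its left and right ends.
It holds for commuting boundary Hamiltonians with a unique frustration-free state,
and it cannot be omitted (section \ref{sec:split}).
Along the way we remove hypotheses from Ogata's theorem (Theorems \ref{A} and \ref{B}).

\subsection{Setting}\label{setting}
For a set $\Gamma$ of sites of $\mathbb Z^2$, let $\A_\Gamma=\bigotimes_{z\in\Gamma}\mathrm M_d$,
and put $\A=\A_{\mathbb Z^2}$. A subset of $\mathbb R^2$ is identified with its set of sites.
Let $\HU=\mathbb R\times[0,\infty)$.
Cones are open, and $\arg\Lambda$ is the arc of directions of a cone $\Lambda$.
The cone is \emph{upward} if $\overline{\arg\Lambda}\subset(0,\pi)$.
We write $\Lambda(\ell)$ for its translate by $\ell\ge0$ along its axis, and
$\Lambda_\varepsilon$ for its widening by the angle $\varepsilon$ on both sides.
For upward cones, $\Lambda_1\leftarrow\Lambda_3$ means that the closures of their arcs of
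directions are disjoint and that $\Lambda_1$ is on the left.

Let $\omega_\bk$ and $\omega_\bd$ be pure states on $\A$ and $\A_{\HU}$, with GNS
representations $(\Hh_\bk,\pi_\bk)$ and $(\Hh_\bd,\pi_\bd)$.
Throughout, $\omega_\bd$ is a \emph{boundary state} of $\omega_\bk$ \cite[Definition 1.1]{Og}:
the two representations are quasi-equivalent on $\A_{\Lambda\cap\HU}$ for each upward cone $\Lambda$.

An \emph{arc} is a non-empty, non-dense open interval $I$ of the circle.
We write $I^c$ for the interior of its complement, and $I\Subset J$ if $\bar I\subset J$.
Two arcs are \emph{separated} if their closures are disjoint.
Let $[I]$ be the cone with apex $(0,-\frac12)$ and directions $I$.
Then $[(0,\pi)]$ and $\HU$ have the same sites.
An arc is upward if $I\Subset(0,\pi)$. An upward arc $J$ is \emph{left of} $I=(a,b)$ if $J\subset(b,\pi)$.
Set
\begin{gather*}
R(I)=\pi_\bk(\A_{[I]})'',\qquad N(I)=\pi_\bd(\A_{[I]})''\quad(I\text{ upward}),\\
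P_a=\pi_\bd(\A_{[(0,a)]})'',\qquad Q_a=\pi_\bd(\A_{[(a,\pi)]})''\quad(0<a<\pi).
\end{gather*}
All of these are factors. We abbreviate $R((a,b))$ to $R(a,b)$, and likewise for $N$.
Let $\F$ and $\Bl$ be the norm closures of $\bigcup_IN(I)$ and $\bigcup_aQ_a$.
These are the algebras $\F^U_\bd$ and $\Bl$ of \cite{Og}.
Since $\omega_\bd$ is a boundary state, there is an isomorphism $\tau$ from the norm closure of
$\bigcup_{I\text{ upward}}R(I)$ onto $\F$ with $\tau\pi_\bk=\pi_\bd$ on $\A_{\HU}$ and
$\tau(R(I))=N(I)$ \cite[Lemma 4.1]{Og}.

A representation $\rho$ on $\Hh_\bk$ (or $\Hh_\bd$) is \emph{localized} in $\Gamma$ if it agrees
with $\pi_\bk$ (or $\pi_\bd$) on the sites outside $\Gamma$. Localized in $I$ means localized in $[I]$.
A unitary $u$ \emph{moves $\rho$ into} $\Gamma$ if $\Ad u\circ\rho$ is localized in $\Gamma$.
Let $O$ be the set of representations of $\A$ on $\Hh_\bk$ that can be moved into every cone;
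we call them \emph{sectors}. Let $O^U\supset O$ be the set of those that can be moved into every upward cone.
Let $\Obu$ be the set of representations of $\A_{\HU}$ on $\Hh_\bd$ that can be moved
into every upward cone by a unitary in $\F$.

Fix an upward cone $\Lambda_0\subset\HU$. The bulk category $\C$ consists of the sectors
localized in $\Lambda_0$ and their intertwiners \cite{MTC}.
Each $\rho\in\Obu$ localized in $\Lambda_0$ extends uniquely to an endomorphism $T_\rho$ of $\Bl$
that is normal on every $Q_a$ \cite[Lemma 2.1]{Og}.
Write $(\rho,\sigma)_l$ for the intertwiners that lie in $\Bl$.
The boundary category $\M$ \cite[Proposition 6.2]{Og} has as objects the pairs $(\rho,p)$, with $\rho$ as above
and $p\in(\rho,\rho)_l$ a non-zero projection. The morphisms $(\rho,p)\to(\sigma,q)$ form the space
$q\,(\rho,\sigma)_l\,p$. The tensor product is
\[
(\rho,p)\otimes(\sigma,q)=(T_\rho T_\sigma\pi_\bd,\;p\otimes q),\qquad p\otimes q=pT_\rho(q).
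\]
When convenient we admit objects localized in other upward cones inside $\HU$.
This changes neither the categories nor their centers, up to equivalence.
A superscript $f$ denotes the full subcategory of finite direct sums of simple objects.

An object of the Drinfeld center $\Z(\M)$ is a pair $(X,e)$, where
$e_Y:Y\otimes X\to X\otimes Y$ is a natural family of unitaries with
$e_{Y\otimes Y'}=(e_Y\otimes1)(1\otimes e_{Y'})$.
The full subcategory $\Z_a(\M)$ \cite[Definitions 6.5 and 6.9]{Og} consists of the pairs $((\rho,p),e)$ such that
\begin{equation}\label{constraint}
\lim_{\ell\to\infty}\ \sup_{(\sigma,q)}\
\bigl\|e_{(\sigma,q)}-(p\otimes q)\,V^*T_\sigma(V)\,(q\otimes p)\bigr\|=0 .
\end{equation}
This is required for all upward cones $\Lambda_1\leftarrow\Lambda_3$ in $\Lambda_0$ and all unitaries
$V\in\F$ moving $\rho$ into $\Lambda_3$. The supremum is over objects with $\sigma$ localized in $\Lambda_1(\ell)$.

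\subsection{Assumptions}
The first assumption is approximate Haag duality in the bulk \cite[Assumption 1.4]{Og}.
By \cite[Theorem 2.5]{AHD} it is equivalent to the following.
\begin{assum}\label{haag}
$\pi_\bk(\A_{\Lambda^c})'\subset\pi_\bk(\A_{\Lambda_\varepsilon})''$ for all cones $\Lambda$ and all small $\varepsilon>0$.
\end{assum}
Next we collect Assumptions 1.9, 1.14 and 6.11 of \cite{Og}.
\begin{assum}\label{old}
(a) $\pi_\bk(\A_\Lambda)''$ is infinite for every upward cone $\Lambda$.\\
(b) $O^U=O$.\\
(c) Let $\Lambda_1\leftarrow\Lambda_3$ be upward cones in $\Lambda_0$, let $\rho,\sigma\in\Obu$ be localized in
$\Lambda_3$, and let $t\in(\rho,\sigma)_l$. Suppose that $\sup_\gamma\|T_\gamma(t)-t\|\to0$ as $\ell\to\infty$,
where $\gamma\in\Obu$ is localized in $\Lambda_1(\ell)$. Then $t\in\F$.
\end{assum}
We will derive Assumption \ref{old} from two conditions that involve only the bulk.
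They are the approximate split property \cite{NO} and finiteness of the cone index of \cite{N13}.
\begin{assum}\label{split}
If $I\Subset J$, there is a type I factor $\G$ with $R(I)\subset\G\subset R(J)$.
\end{assum}
\begin{assum}\label{index}
There are sets of sites $\Gamma_1,\Gamma_2$ and arcs $I_k\subset I_k^+$, with
$[I_k]\subset\Gamma_k\subset[I_k^+]$ and $I_1^+,I_2^+$ separated, such that
\[
\pi_\bk(\A_{\Gamma_1\cup\Gamma_2})''\subset\pi_\bk(\A_{(\Gamma_1\cup\Gamma_2)^c})'
\]
has finite index.
\end{assum}
Adding or removing finitely many sites does not change this index. Hence any two cones with separated
directions may be used, whatever their apexes. Let $\mu$ be the infimum of the indices in Assumption \ref{index}.
Assumptions \ref{haag}, \ref{split} and \ref{index} are known for the toric code \cite{N12,N13}
and for abelian quantum double models \cite{FN,FNO}.

Our condition on the boundary state is the following.
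\begin{assum}\label{bsplit}
For $0<a<b<\pi$, the map $xy\mapsto x\otimes y$ extends to an isomorphism
$P_a\vee Q_b\cong P_a\vt Q_b$.
\end{assum}

\subsection{Results}
The bulk-to-boundary functor $\Psi:\C\to\Z(\M)$ is defined in Lemma \ref{psi}.
Our first result is \cite[Theorem 6.17]{Og} without its two boundary Haag duality hypotheses
\cite[Assumptions 1.6 and 1.7]{Og}.
\begin{thm}\label{A}
Under Assumptions \ref{haag} and \ref{old}, $\Psi$ is an equivalence of braided
$C^*$-tensor categories from $\C$ onto $\Z_a(\M)$.
\end{thm}
\begin{thm}\label{B}
Suppose that Assumptions \ref{haag}, \ref{split} and \ref{index} hold.
\begin{enumerate}
\item[(i)] Every sector is a direct sum of irreducible sectors. The category $\C^f$ is a unitary modular
tensor category of global dimension $\mu$.
\item[(ii)] For every boundary state, $\M^f$ is a unitary fusion category, and each object of $\M$ is a
countable direct sum of simple objects.
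\item[(iii)] Assumption \ref{old} holds for every boundary state. Hence $\C\simeq\Z_a(\M)$ for every boundary state.
\end{enumerate}
\end{thm}
The main theorem has no asymptotic constraint.
\begin{thm}\label{C}
Suppose that Assumptions \ref{haag}, \ref{split}, \ref{index} and \ref{bsplit} hold. Then
\[
\Psi:\C\longrightarrow\Z(\M)
\]
is an equivalence of braided $C^*$-tensor categories. It restricts to $\C^f\simeq\Z(\M^f)$,
and $\M^f$ has global dimension $\sqrt\mu$.
\end{thm}
\begin{cor}
Under Assumptions \ref{haag}, \ref{split} and \ref{index}, suppose that $\C^f$ is not the Drinfeld center of a
unitary fusion category. Then no boundary state of $\omega_\bk$ satisfies Assumption \ref{bsplit}.
\end{cor}
If Haag duality holds at the boundary as well, then $\M$ contains all boundary superselection sectors
(Proposition \ref{all}).
We do not derive Assumptions \ref{split}, \ref{index} and \ref{bsplit} from a spectral gap.
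Beyond Theorem \ref{A}, we prove nothing about bulk states of infinite index.

\subsection{Comparison with earlier work}
The setting, the category $\M$ and the functor $\Psi$ are due to Ogata \cite{Og}.
She proposed Assumption \ref{old}(c) as a criterion for a stable gapped boundary.
Theorem \ref{B} shows that for our bulk states it places no restriction on the boundary.
Proposition \ref{fold} gives boundary states that satisfy all her hypotheses and have $\Z_a(\M)\not\simeq\Z(\M)$.

Boundary categories have been computed for the toric code \cite{Wa} and, through boundary algebras, for
Levin--Wen models \cite{JNP}. Kim and Ranard \cite{KR} map entanglement bootstrap states with a gappable boundary
to string-net states. The corollary above is in the spirit of Levin's protected edge modes \cite{Le}.

Theorem \ref{B}(i) is a lattice version of a theorem of Kawahigashi, Longo and M\"uger \cite{KLM} on conformal nets.
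Naaijkens \cite{N13} adapted part of their argument. He bounded the number of sectors by the cone index and gave a
criterion for non-degeneracy. He left open the existence of conjugates and the equality of index and global dimension,
noting that \cite{KLM} relies on a modular PCT symmetry.
Conjugates have since been obtained under the entanglement bootstrap axioms \cite{KO},
and the sector theory of Levin--Wen models is treated in \cite{BK}.
From \cite{KLM} we take the constancy of the index, the disintegration argument and the scheme of the proof of
non-degeneracy. We replace PCT by an explicit sector that contains all others.
Exact Haag duality for almost all cones, which we use throughout, is a result of \cite{AHD}.

Theorem \ref{C} has counterparts for conformal nets, due to Bischoff \cite{Bi} and Henriques \cite{He}.
They go back to the Longo--Rehren inclusion \cite{LR} and to Izumi's description of its sectors by half-braidings \cite{Iz}.
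The average over a fusion category in section \ref{sec:center} is a standard device of that theory.
We use it as in the usual proof of Hilbert's Theorem 90.

\section{Regular arcs}\label{sec:reg}
Assumption \ref{haag} is in force from now on. The operator algebraic facts that we use are
collected in Appendix \ref{app}.
\begin{lem}\label{reg}
There is a countable dense subset $\Theta$ of the circle, containing neither $0$, $\pi$ nor the direction of any site
seen from $(0,-\frac12)$, with the following properties.
If $I$ has its endpoints in $\Theta$, then $R(I)'=R(I^c)$.
If $c\in\Theta\cap(0,\pi)$, then $Q_c=\bigcap_{c'<c}Q_{c'}$.
\end{lem}
\begin{proof}
We follow \cite[Lemma 2.4]{AHD}. Let $(\varphi_n)$ be a dense sequence of normal functionals on $\mathcal B(\Hh_\bk)$,
and put $f_n(a,b)=\|\varphi_n|_{R(a,b)}\|$. Each $f_n$ increases with the arc. It is lower semicontinuous, because
$R(I)=\bigvee_{J\Subset I}R(J)$.
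The set of $(a,b)$ with $\lim_{\varepsilon\downarrow0}f_n(a-\varepsilon,b+\varepsilon)>f_n(a,b)$ for some $n$ is therefore Borel.
It meets each line $a+b=\text{const}$ in a countable set, so it has measure zero.
Outside this set, the Hahn--Banach theorem gives $R(a,b)=\bigcap_\varepsilon R(a-\varepsilon,b+\varepsilon)$.
The right side contains $\pi_\bk(\A_{[(a,b)]^c})'$ by Assumption \ref{haag}.
In the same way, the condition on $Q_c$ fails for at most countably many $c$.
A sequence of independent, uniformly distributed angles thus almost surely has all the required properties.
\end{proof}
From now on all angles and all endpoints of arcs are taken in $\Theta$. We call such arcs \emph{regular}.
The algebras of two adjacent arcs generate the algebra of their union.
Haag duality for $[I]$ survives the addition or removal of finitely many sites.

Let $\rho$ be a sector localized in $I$. It extends to a normal endomorphism of $R(K)$ for each $K\supset I$,
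again denoted by $\rho$. The intertwiners between two such sectors are exactly the intertwiners in $R(I)$ between the
corresponding endomorphisms of $R(I)$. The same is true in $O^U$ for upward arcs.
The tensor product of $\C$ is composition. Its braiding is
\begin{equation}\label{braid}
\epsilon(\sigma,\rho)=\rho(w^*)w,
\end{equation}
where $\rho$ is localized in an upward arc $I$ and $w$ moves $\sigma$ into an arc left of $I$.
This is the braiding $\epsilon_-$ of \cite{MTC} used in \cite{Og}. The limit that defines it there is eventually constant,
by exact duality.

The first part of the next lemma is from \cite[Lemmas 4.5 and 5.1]{Og}.
\begin{lem}\label{copy}
(i) The map $\rho\mapsto\tau\rho|_{\A_{\HU}}$ is a bijection between the elements of $O^U$ and of $\Obu$ that are localized
in a given upward arc. It preserves tensor products, and $\tau$ maps the intertwiners onto the intertwiners that lie in $\F$.

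(ii) If $\rho\in\Obu$ is localized in $(a,b)$, then $T_\rho(t)=t$ for all $t\in\Bl\cap P_b'$.
\end{lem}
\begin{proof}
(i) By duality, a unitary that moves $\rho\in O^U$ into an upward cone in $\HU$ lies in $R(K)$ for some upward $K$.
So $\tau\rho\in\Obu$. Conversely, let $\rho\in\Obu$. Moving $\rho$ away from the support of a local $A$ shows that $\rho(A)\in\F$.
The representation $\tau^{-1}\rho$ commutes with $\pi_\bk(\A_{\HU^c})$, and together they define an element of $O^U$.
The two maps are mutually inverse, and the remaining statements follow by applying $\tau^{\pm1}$.

(ii) For $c<a$, choose $u_c\in N(c',b)\subset P_b$ moving $\rho$ into an arc $(c',c)$. Then $T_\rho=\Ad u_c^*$ on $Q_c$.
Since $u_c$ commutes with $t$, we get $\|T_\rho(t)-t\|\le2\operatorname{dist}(t,Q_c)$. This tends to $0$ as $c\to0$.
\end{proof}
We use one letter for a bulk object and its boundary copy, and we omit $\tau$ for bulk intertwiners.

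\section{The center with the asymptotic constraint}
In this section we assume Assumption \ref{old} and prove Theorem \ref{A}.
\begin{lem}\label{psi}
Put $e^\rho_\sigma=\tau(\epsilon(\sigma,\rho))$ and $e^\rho_{(\sigma,q)}=T_\rho(q)e^\rho_\sigma q$. Then
\[
\Psi(\rho)=((\rho,1),e^\rho),\qquad\Psi(t)=\tau(t)
\]
defines a faithful braided unitary tensor functor $\C\to\Z(\M)$.
If $\rho$ is localized in $I$ and $\sigma$ in an arc left of $I$, then $e^\rho_\sigma=1$.
\end{lem}
\begin{proof}
The hexagon identities, and naturality for bulk intertwiners, are inherited from $\epsilon$.
It remains to check naturality for $t\in(\sigma_1,\sigma_2)_l$.
Let $\rho$ be localized in $I=(a,b)$, and let $w_k\in\F$ move $\sigma_k$ into an arc left of $I$.
Then $w_2tw_1^*\in\Bl\cap P_b'$. By Lemma \ref{copy}(ii),
\[
e^\rho_{\sigma_2}t=T_\rho(w_2^*)\,T_\rho(w_2tw_1^*)\,w_1=T_\rho(t)\,e^\rho_{\sigma_1}.\qedhere
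\]
\end{proof}
By naturality, any half-braiding is determined by its values on the objects $(\sigma,1)$ with $\sigma$ localized in one fixed upward cone.
\begin{lem}\label{far}
Let $\Lambda_1\leftarrow\Lambda_3$ be upward cones in $\Lambda_0$.
Choose upward arcs $I\Supset\arg\Lambda_3$ and $J\Supset\arg\Lambda_1$ with $J$ left of $I$.
For all large $\ell$ we have $\Lambda_1(\ell)\subset[J]$, and the following hold for every $\sigma$ localized in $\Lambda_1(\ell)$.

(i) If $\rho$ is localized in $\Lambda_3$ and $u\in\F$ moves it into $I$, then $T_\sigma(u)=u$.

(ii) If $V\in\F$ moves $\rho$ into $\Lambda_3$, then $e^\rho_\sigma=V^*T_\sigma(V)$.
\end{lem}
\begin{proof}
The set $S$ of sites of $\Lambda_3\setminus[I]$ is finite, and $\Lambda_1(\ell)\subset[J]\setminus S$ for large $\ell$.
In (i), duality in the bulk gives $u\in N(I)\vee\pi_\bd(\A_S)$, and $T_\sigma$ is the identity on this algebra.
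In (ii), let $u$ move $\Ad V\circ\rho$ into $I$. Naturality in $\rho$ and Lemma \ref{psi} give
$e^\rho_\sigma=(uV)^*T_\sigma(uV)$. Now apply (i).
\end{proof}
\begin{proof}[Proof of Theorem \ref{A}]
Fix upward arcs $I,J\Subset\arg\Lambda_0$ with $J$ left of $I$.
Fix cones $\Lambda_1\leftarrow\Lambda_3$ with $\Lambda_3\subset[I]\cap\Lambda_0$ and $\Lambda_1\subset[J]\cap\Lambda_0$.

Let $t:\Psi(\rho)\to\Psi(\sigma)$ be a morphism. We may move $\rho$ and $\sigma$ into $\Lambda_3$.
For $\gamma$ localized in $\Lambda_1$, the relation $te^\rho_\gamma=e^\sigma_\gamma T_\gamma(t)$ reads $T_\gamma(t)=t$.
By Assumption \ref{old}(c), $t\in\F$. So $\Psi$ is full.

A projection $p\in(\rho,\rho)_l\cap\F$ cuts out a subobject of $\Psi(\rho)$, with half-braiding
$(p\otimes q)e^\rho_\sigma(q\otimes p)$. By Lemma \ref{far}(ii) it satisfies \eqref{constraint}.
These subobjects are closed under tensor products. Each is isomorphic to some $\Psi(\rho_1)$, because $\C$ has subobjects.
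We show that $\Z_a(\M)$ has no other objects.

Let $((\rho,p),e)\in\Z_a(\M)$. After conjugating by a unitary $V\in\F$, we may assume that $\rho$ is localized in $\Lambda_3$
and that \eqref{constraint} holds with $V=1$. Then $p$ commutes with $N(J)$.
Let $\sigma$ be localized in $\Lambda_1$. Choose $w_\ell\in N(J)$ moving it into $\Lambda_1(\ell)$, and put $\sigma_\ell=\Ad w_\ell\circ\sigma$.
Since $T_\rho(w_\ell)=w_\ell$, naturality gives
\[
e_{(\sigma_\ell,1)}-pT_{\sigma_\ell}(p)=w_\ell\bigl(e_{(\sigma,1)}-pT_\sigma(p)\bigr)w_\ell^*.
\]
The left side tends to $0$ in norm, so $e_{(\sigma,1)}=pT_\sigma(p)$.
This operator is a partial isometry with initial projection $T_\sigma(p)$ and final projection $p$.
Hence $T_\sigma(p)=p$ and $e_{(\sigma,1)}=p$.
By Assumption \ref{old}(c), $p\in\F$. The half-braiding $e$ agrees with the one induced by $e^\rho$ on all such $\sigma$, hence everywhere.
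\end{proof}

\section{The bulk theory}\label{sec:bulk}
Assumptions \ref{split} and \ref{index} are in force from now on, and Assumption \ref{old} is not.
In this section $\pi=\pi_\bk$ and $\Hh=\Hh_\bk$.

Each $R(I)$ contains a type I$_\infty$ factor, which gives Assumption \ref{old}(a).
Let $I,J$ be separated arcs, and let $L,L'$ be the two arcs between them. Put
\[
R(I\cup J)=R(I)\vee R(J),\qquad\hat R(I\cup J)=R(L\cup L')'.
\]
The inclusion $R(I\cup J)\subset\hat R(I\cup J)$ is irreducible.
By Assumption \ref{split}, $\kappa(xy)=x\otimes y$ defines an isomorphism of $R(I\cup J)$ onto $R(I)\vt R(J)$,
which acts on $\Hh\otimes\Hh$. We use the term \emph{basis} as in Lemma \ref{basis}.

\begin{lem}\label{const}
The index of $R(I\cup J)\subset\hat R(I\cup J)$ is $\mu$ for all separated $I,J$.
The conditional expectation $E$ of a pair restricts to that of any smaller pair.
A basis for a pair is a basis for every larger pair.
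\end{lem}
\begin{proof}
Let $\Gamma_1\supset[I]$ and $\Gamma_2\supset[J]$ be as in Assumption \ref{index}, with conditional expectation $E$.
For $y\in\hat R(I\cup J)$, the operator $E(y)\in\pi(\A_{\Gamma_1})''\vt\pi(\A_{\Gamma_2})''$ commutes with
$\pi(\A_{\Gamma_1\setminus[I]})$ and $\pi(\A_{\Gamma_2\setminus[J]})$.
By duality, the relative commutant of $\pi(\A_{\Gamma_1\setminus[I]})$ in $\pi(\A_{\Gamma_1})''$ is $R(I)$, and likewise for $J$.
Hence $E(y)\in R(I\cup J)$. So $E$ restricts, and the index does not increase when the regions shrink.

Passing to commutants, the pairs $(I,J)$ and $(L,L')$ have the same index. Shrinking one pair enlarges the other.
Thus nested pairs have equal index. Any two pairs are joined by a chain of nested pairs, so the index is constant and equals $\mu$.
The last assertion is Lemma \ref{basis}(i).
\end{proof}

We call a representation of $\A$ \emph{normal on} $R(K)$ if its restriction to $\A_{[K]}$ extends normally to $R(K)$.
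Normality is unaffected by finitely many extra sites. By (F1) of Appendix \ref{app}, a representation on a separable
Hilbert space is unitarily equivalent to a sector if and only if it is normal on every $R(K)$.

We now construct a representation that contains all sectors. Fix separated arcs $I,J_0$ and a basis $v$ for this pair.
Let $\lambda(n)=E(vnv^*)$. Define a representation $\Pi$ of $\A$ on $\Hh\otimes\Hh$ by
\begin{equation}\label{Pi}
\Pi(A)=\kappa\lambda\pi(A)\quad(A\in\A_{[I]}),\qquad\Pi(A)=\pi(A)\otimes1\quad(A\in\A_{[I^c]}).
\end{equation}
The two ranges commute, because the first lies in $R(I)\vt R(J_0)$.

\begin{lem}\label{univ}
(i) $\Pi$ is normal on $R(I^c)$. It is also normal on $R(J^c)$ for every $J\Supset J_0$ separated from $I$.

(ii) Let $J\supset J_0$ be separated from $I$. A representation $\rho$ on a separable Hilbert space that is normal on
$R(I^c)$ and on $R(J^c)$ is equivalent to a subrepresentation of $\Pi$.
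\end{lem}
\begin{proof}
(i) The first claim is clear. By Lemma \ref{const}, $v$ is a basis for the pair $(J^c,J_0)$.
The corresponding endomorphism $\lambda^+$ extends $\lambda$. It fixes $\pi(\A_{[J^c]\setminus[I]})$, which commutes with $v$.
So $\Pi=\kappa\lambda^+\pi$ on $\A_{[J^c]}$, and this map is normal.

(ii) The commutant of $\rho(\A_{[I^c]})$ contains $\rho(\A_{[I]})''\cong R(I)$, so it is properly infinite. The same holds for $J$.
By (F1), we may assume that $\rho$ acts on $\Hh$ and is localized in $I$, and that a unitary $u$ moves it into $J$.
Then $u\in\hat R(I\cup J)$. Hence $u^*=nv$ with $n\in R(I\cup J)$ and $nn^*=1$.
For $x\in R(I)$, the relation $u^*x=\rho(x)u^*$ gives $n\lambda(x)=\rho(x)n$.
Moreover $\kappa(n)$ commutes with $R(I^c)\otimes1$.
Thus $\kappa(n)^*$ is an isometric intertwiner from $\rho\otimes1$ to $\Pi$.
\end{proof}

\begin{prop}\label{two}
Let $\rho$ be a representation on a separable Hilbert space that is normal on $R(I^c)$ and $R(J^c)$ for one pair of
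separated arcs. Then $\rho$ is equivalent to a sector.
In particular, $O^U=O$, and $\Pi$ is equivalent to a sector.
\end{prop}
\begin{proof}
Let $\mathcal W$ be the set of arcs $K$ such that $\rho$ is normal on $R(K^c)$. It is closed under enlarging arcs.
If two separated arcs belong to $\mathcal W$, then so does every subarc $J_1$ of either one.
Indeed, this is Lemma \ref{univ} with $J_0\Subset J_1$.
Any arc $K$ has a subarc $K_0$ separated from $I$ or from $J$, say from $I$.
Some arc containing $J\cup K_0$ is separated from $I$, and it belongs to $\mathcal W$.
Hence $K_0\in\mathcal W$ and $K\in\mathcal W$.
\end{proof}

Choose a unitary $U:\Hh\otimes\Hh\to\Hh$ with $U(y\otimes1)=yU$ for $y\in R(I^c)$.
Then $\gamma=\Ad U\circ\Pi$ is a sector localized in $I$.
For $\xi\in\Hh$ let $j_\xi:\Hh\to\Hh\otimes\Hh$ be the map $\eta\mapsto\eta\otimes\xi$. Fix a unit vector $\Omega$.

\begin{lem}\label{gen}
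For separated arcs $I,J$ there are a sector $\gamma$ localized in $I$ and a unitary $u$ moving it into $J$ such that
$\hat R(I\cup J)=R(I\cup J)\,u^*n$ for some $n\in R(J)$.
\end{lem}
\begin{proof}
Take $J_0\Subset J$, let $v,\Pi,U,\gamma$ be as above, and let $u$ move $\gamma$ into $J$.
Choose a type I factor $\G$ with $R(J_0)\subset\G\subset R(J)$. Let $W\in\G\vt\G$ be a unitary implementing the flip.
Then $W(x\otimes1)W^*=\kappa(x)$ for $x\in R(I\cup J_0)$.
Since $vx=\lambda(x)v$, the operator $W(v\otimes1)$ intertwines $\pi\otimes1$ with $\Pi$ on $\A_{[I]}$.
It also does so on the two arcs between $I$ and $J$, where both representations equal $\pi\otimes1$. Therefore
\[
n=uUW(v\otimes1)j_\Omega
\]
commutes with $R(J^c)$, and $n\in R(J)$.
For an orthonormal basis $(\xi_k)$ of $\Hh$,
\[
n_1=j_\Omega^*W^*U^*=\sum_k(j_\Omega^*W^*j_{\xi_k})(j_{\xi_k}^*U^*)\in R(I\cup J),
\]
because the first factors lie in $\G$ and the second in $R(I)$.
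Now $v=n_1u^*n$, and $\hat R(I\cup J)=R(I\cup J)v$.
\end{proof}

\begin{lem}\label{conj}
There are finitely many classes of irreducible sectors, and each has a conjugate sector.
\end{lem}
\begin{proof}
Write $J=J_0$. The commutant $\Pi(\A)'$ contains $1\otimes R(J)'$ and $\kappa\lambda(R(J))$.
An element of its center commutes with these algebras, with $R(I^c)\otimes1$ and with $\kappa\lambda(R(I))$.
So it lies in the image under $\kappa$ of $R(I\cup J)\cap\lambda(R(I\cup J))'$.
This algebra is finite dimensional, since $\lambda$ has finite dimension.
Thus $\Pi$ contains only finitely many inequivalent irreducible representations. By Lemma \ref{univ}(ii) it contains every sector.

Let $\rho$ be irreducible and localized in $I$. Let $u$ move it into $J$, and put $\rho'=\Ad u\circ\rho$.
For $x\in R(I)$, the operator $uxu^*\in\hat R(I\cup J)$ commutes with $uR(J)u^*=\rho'(R(J))$. So does $\phi(x)=E(uxu^*)$.
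Since $\rho'$ is irreducible, $\phi(x)\in R(I)$.
We have $\phi\rho=\id$, and $\phi(x)\ge\mu^{-1}uxu^*$ for $x\ge0$.
Conjugating by $u^*$ gives $\rho\phi(x)\ge\mu^{-1}x$.
Hence $\rho(R(I))\subset R(I)$ has finite index, and $\rho$ has an irreducible conjugate $\bar\rho$ as an endomorphism of $R(I)$ \cite{Lo}.

Write $u=nv$ with $nn^*=1$. From $u\rho(x)=xu$ we get $n\lambda\rho(x)=xn$.
So $r=U\kappa(n)^*j_\Omega$ is an isometry in $R(I)$ with $\gamma\rho(x)r=rx$ for $x\in R(I)$.
By Frobenius reciprocity, $\bar\rho$ is contained in $\gamma|_{R(I)}$. Thus $\bar\rho=\Ad s^*\circ\gamma$ for an isometry $s\in R(I)$
whose range projection commutes with $\gamma(\A)$. The same formula defines a sector.
\end{proof}

\begin{lem}\label{ss}
Every sector is a direct sum of irreducible sectors.
\end{lem}
\begin{proof}
Write the sector as a direct integral $\sigma=\int^\oplus\sigma_t\,dm(t)$ of irreducible representations \cite[Chapter IV.8]{Ta}.
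Given an arc $K$, choose $K^+\Supset K$ and a type I factor $R(K)\subset\G\subset R(K^+)$, with matrix units $f_{kl}$.
Their images under the normal extension of $\sigma$ lie in $\sigma(\A)''$, so they are decomposable.
For almost every $t$, the components $f_{kl}(t)$ are matrix units with $\sum_kf_{kk}(t)=1$.
They define a normal representation of $\G$.
For $A$ in a countable dense subset of $\A_{[K]}$, the identities $f_{kk}\pi(A)f_{ll}=A_{kl}f_{kl}$, with scalars $A_{kl}$,
hold for almost all components. Hence almost every $\sigma_t$ is normal on $R(K)$.
By Proposition \ref{two}, almost every $\sigma_t$ is equivalent to one of the finitely many irreducible sectors.

The vector states of these sectors form a norm separable set. Fix a non-zero vector $\int^\oplus\xi_t\,dm(t)$.
On some set of positive measure, $\xi_t\ne0$ and the states given by $\xi_t$ are within distance $1$ of a single vector state
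of an irreducible sector $\rho$. Restricting the vector to this set gives a vector state of $\sigma$ within distance $1$ of that state.
Disjoint states are at distance $2$, so $\sigma$ contains $\rho$.
The same applies to every non-zero subrepresentation of $\sigma$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
By Lemmas \ref{conj} and \ref{ss}, $\C^f$ is a unitary braided fusion category.

\emph{Dimension.} Let $\rho_i$ represent the irreducible sectors, localized in $I$.
Let $u_i$ move $\rho_i$ into $J$, and put $\rho_i'=\Ad u_i\circ\rho_i$.
Let $r_i\in(\id,\bar\rho_i'\rho_i')$ and $\bar r_i\in(\id,\rho_i'\bar\rho_i')$ solve the conjugate equations in $R(J)$.
Put $\psi_i=u_i^*\bar r_i$ and $\beta_i=\rho_i\otimes\bar\rho_i'$, an endomorphism of $R(I)\vt R(J)\cong R(I\cup J)$. Then
\[
\psi_in=\beta_i(n)\psi_i\quad(n\in R(I\cup J)),\qquad u_i^*=r_i^*\psi_i .
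\]
The $\beta_i$ are irreducible and inequivalent. So we can rescale the $\psi_i$ to have $E(\psi_i\psi_j^*)=\delta_{ij}$.
Decompose the sector $\gamma$ of Lemma \ref{gen} into irreducibles. Then $u^*$ is a strongly convergent sum of terms
$su_i^*s'^*$ with $s\in R(I)$ and $s'\in R(J)$.
Hence $\sum_iR(I\cup J)\psi_i$ is $\sigma$-weakly dense in $\hat R(I\cup J)$, and $y=\sum_iE(y\psi_i^*)\psi_i$ for all $y\in\hat R(I\cup J)$.
The operators $t_i=E(v\psi_i^*)\in(\beta_i,\lambda)$ then satisfy
\[
t_i^*t_i=E(\psi_i\psi_i^*)=1,\qquad\sum_it_it_i^*=E(vv^*)=1.
\]
So $\lambda\cong\bigoplus_i\beta_i$, and $\mu=d(\lambda)=\sum_id(\rho_i)^2$.

\emph{Non-degeneracy.} Let $I,L,J,L'$ be consecutive upward arcs from right to left, and let $K$ be the arc spanned by the last three.
Let $\rho$ be irreducible, localized in $I$, and have trivial monodromy with all irreducible sectors.
Then it has trivial monodromy with all sectors. Let $u$ move $\rho$ into $J$.
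For $\gamma$ localized in $L$, \eqref{braid} gives $\epsilon(\gamma,\rho)=1$ and $\epsilon(\rho,\gamma)=\gamma(u^*)u$. So $\gamma(u)=u$.
If $z$ moves $\gamma$ into $L'$, then $\gamma(u)=z^*uz$. Thus $u$ commutes with $z$, and it also commutes with $R(L\cup L')$.
By Lemma \ref{gen},
\[
u\in\hat R(L\cup L')'=R(J\cup K^c)\cong R(J)\vt R(K^c).
\]
Since $uy=(\Ad u\circ\rho)(y)\,u$ for $y\in R(J)$, (F4) gives a non-zero intertwiner from $\pi$ to $\Ad u\circ\rho$.
Hence $\rho\cong\pi$, and $\C^f$ is modular.
\end{proof}

\section{Boundary algebras}\label{sec:bd}
In this section $\omega_\bd$ is an arbitrary boundary state. For an upward arc $I=(a,b)$, put
\[
B(I)=Q_a\cap Q_b',\qquad\tilde B(I)=P_a'\cap Q_b'.
\]
Then $N(I)\subset B(I)\subset\tilde B(I)$, and $N(I)$ has trivial relative commutant in $\tilde B(I)$.
So all three are infinite factors.
Through $\tau$, the results of section \ref{sec:bulk} apply inside the algebras $N(K)$.
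The first lemma replaces Haag duality at the boundary.

\begin{lem}\label{rel}
For $a<b$ we have $Q_a\cap N(a,b)'=Q_b$. Moreover, $\Bl\cap P_a'=Q_a$.
\end{lem}
\begin{proof}
Choose $0<a_0<a<a_1<b_1<b$ and a type I factor $\G$ with $R(a_1,b_1)\subset\G\subset R(a,b)$.
Let $v$ be a basis for the pair of arcs $(a_0,a)$, $(a_1,b_1)$.
Take $c\in(b,\pi)$ and $y\in\G'\cap R(a,c)$. Then $y$ commutes with the algebras of both arcs. By Lemma \ref{basis}(ii),
\[
v^*yv\in R(a,a_1)\vee R((a_0,b_1)^c)\cong R(a,a_1)\vt R((a_0,b_1)^c).
\]
Also $v^*yv\in R(a_0,c)$, so it commutes with $R((a_0,c)^c)$.
By (F3) and duality, $v^*yv\in R(a,a_1)\vee R(b_1,c)$.
Apply $\tau$ and let $c\to\pi$. By (F2), $\Ad\tau(v)^*$ maps $\tau(\G)'\cap Q_a$ into $N(a,a_1)\vee Q_{b_1}$.

Now let $x\in Q_a\cap N(a,b)'$. It commutes with $\tau(\G)$ and with $\tau(v)\in N(a_0,b_1)$.
Hence $\mu x=\tau(v)^*x\tau(v)$ lies in $N(a,a_1)\vee Q_{b_1}$.
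This algebra is a tensor product, because there is a type I factor between $N(a,a_1)$ and $N(a_0,b_1)\subset Q_{b_1}'$.
Since $x$ commutes with the factor $N(a,a_1)$, we get $x\in Q_{b_1}$. Letting $b_1\uparrow b$, Lemma \ref{reg} gives $x\in Q_b$.

For the second claim, let $x\in\Bl\cap P_a'$, and choose $y\in Q_c$ with $c<a$ and $\|x-y\|\le\varepsilon$.
Average $y$ over the unitary groups of $\pi_\bd(\A_S)$, for finite sets $S$ increasing to $[(c,a)]$.
A $\sigma$-weak limit point lies in $Q_c\cap N(c,a)'=Q_a$ and is within $\varepsilon$ of $x$.
Thus $x\in Q_a$.
\end{proof}

\begin{lem}\label{fix}
Let $I$ be an upward arc.

(i) The inclusions $N(I)\subset\tilde B(I)$ and $N(I)\subset B(I)$ have index at most $\mu$.

(ii) Let $J$ be left of $I$, and let $x\in B(I)$. If $T_\gamma(x)=x$ for all sectors $\gamma$ localized in $J$, then $x\in N(I)$.
\end{lem}
\begin{proof}
For an upward arc $K\Supset I$, let $L$ and $L'$ be the right and left components of $K\setminus\bar I$. By duality,
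\[
\hat N_K:=\tau(\hat R(L\cup L'))=N(K)\cap N(I)'.
\]
Fix $K$ with $J\subset L'$, and let $v$ be a basis for $N(L)\vee N(L')\subset\hat N_K$. We claim that
\begin{equation}\label{claim}
\tilde B(I)\cap\hat N_K'=N(I).
\end{equation}
Let $x$ belong to the left side. For every upward $K_1\supset K$, Lemma \ref{const} shows that $\hat N_{K_1}$ is generated by $v$
and by elements of $P_a\vee Q_b$, where $I=(a,b)$. So $x$ commutes with $\hat N_{K_1}$.
Choose a type I factor $\G$ with $N(I)\subset\G\subset N(K)$. Then $\G'\cap N(K_1)\subset\hat N_{K_1}$.
The algebras $N(K_1)$ generate $\mathcal B(\Hh_\bd)$, so by (F2) $x$ commutes with $\G'$. Hence $x\in\G\subset N(K)$.
Now $\tau^{-1}(x)$ commutes with $R(K^c)$, $R(L)$ and $R(L')$, so it lies in $R(I)$. This proves \eqref{claim}.

(i) For $x\in\tilde B(I)$, the operator $\mu^{-1}v^*xv$ commutes with $\hat N_K$ by Lemma \ref{basis}(ii).
It also commutes with the observables outside $[K]$. By \eqref{claim} it lies in $N(I)$.
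So $x\mapsto\mu^{-1}v^*xv$ is a normal conditional expectation onto $N(I)$. By Lemma \ref{basis}(ii) it dominates $\mu^{-1}\id$ on positive elements.

(ii) A sector $\gamma$ localized in $L'$ can be moved into $J$ by a unitary in $N(L')$, which commutes with $x$. So $T_\gamma(x)=x$ for such $\gamma$ too.
If $u$ moves $\gamma$ into $L$, then $T_\gamma=\Ad u^*$ on $Q_a$. Hence $x$ commutes with $u$.
By Lemma \ref{gen}, $x$ commutes with $\hat N_K$, and \eqref{claim} applies.
\end{proof}

It is convenient to realize $\M$ by endomorphisms. Let $(\rho,p)$ be an object with $\rho$ localized in $I$.
By Lemma \ref{rel}, $p\in B(I)$. Since $p$ commutes with the infinite factor $T_\rho(N(I))\subset B(I)$, it is an infinite projection.
So $p=ss^*$ for an isometry $s\in B(I)$, and $X=\Ad s^*\circ T_\rho$ is a unital endomorphism of $\Bl$.

Let $\D$ be the category of all these endomorphisms, with the intertwiners in $\Bl$ as morphisms and composition as tensor product.
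It is equivalent to $\M$, and we identify the two. We say that the above $X$ is localized in $I=(a,b)$.
Every object is unitarily isomorphic to one localized in any prescribed upward arc.
An object $X$ localized in $I$ is normal on each $Q_c$, and it is the identity on $\pi_\bd(\A_{\HU\setminus[I]})$, hence on $Q_b$.
By Lemma \ref{rel}, it maps $B(I)$ into $B(I)$, and $Q_c$ into $Q_c$ for $c\le a$.
Morphisms between objects localized in $I$ lie in $B(I)$.

\begin{proof}[Proof of Theorem \ref{B}(ii) and (iii)]
(ii) The functor $\rho\mapsto T_\rho$ is a unitary tensor functor, and the unit of $\D$ is simple.
So for irreducible $\rho$, the object $T_\rho$ has a conjugate and is a finite sum of simple objects with conjugates \cite[Section 2.2]{NT}.
There are finitely many such $\rho$.
For general $\rho$, Lemma \ref{ss} shows that the unit of the von Neumann algebra $(\rho,\rho)_l$ is a sum of minimal projections,
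each belonging to one of these simple objects. The same then holds for each projection $p\in(\rho,\rho)_l$.

(iii) Parts (a) and (b) of Assumption \ref{old} were proved in section \ref{sec:bulk}. Let $t$ be as in (c).
The proof of Lemma \ref{far}(i) uses only duality. By that statement we may assume that $\rho,\sigma$ are localized in $I$,
and that $\Lambda_1(\ell)\subset[J]$ for large $\ell$, with $J$ left of $I$. Then $t\in B(I)$.
Let $\gamma$ be localized in $J$, and let $w_\ell\in N(J)$ move it into $\Lambda_1(\ell)$.
As $w_\ell$ commutes with $t$, the norm $\|T_{\Ad w_\ell\circ\gamma}(t)-t\|$ equals $\|T_\gamma(t)-t\|$ for all large $\ell$.
So $T_\gamma(t)=t$, and $t\in N(I)$ by Lemma \ref{fix}(ii).
\end{proof}

\section{The full Drinfeld center}\label{sec:center}
We now add Assumption \ref{bsplit}. Fix an upward arc $I=(a,b)$ and an arc $J$ left of $I$.
Let $\nu=[B(I):N(I)]$, let $E_I:B(I)\to N(I)$ be the conditional expectation, and let $m\in B(I)$ be a basis.

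Let $Y_0=\id,Y_1,\dots,Y_n$ represent the simple objects of $\D$, with dimensions $d_i$.
Choose them and their conjugates $\bar Y_i$ localized in $J$. Choose standard solutions
\[
r_i\in(\id,\bar Y_iY_i),\qquad\bar r_i\in(\id,Y_i\bar Y_i),\qquad r_i^*r_i=\bar r_i^*\bar r_i=d_i,
\]
of the conjugate equations. They lie in $Q_b$.
Choose unitaries $u_i\in\Bl$ such that $\Ad u_i\circ Y_i$ is localized in an arc contained in $(0,a)$. Then $Y_i=\Ad u_i^*$ on $Q_a$.
We take $u_0=r_0=\bar r_0=1$ and put $\psi_i=u_i\bar r_i$. Then
\begin{equation}\label{psii}
\psi_i\in N(I)',\qquad\psi_iq=\bar Y_i(q)\psi_i\quad(q\in Q_b).
\end{equation}
In the proof of Theorem \ref{C}, Assumption \ref{bsplit} enters only through the next lemma.

\begin{lem}\label{orth}
$m^*\psi_im=\nu\,\delta_{i0}$.
\end{lem}
\begin{proof}
For $i=0$ this is $m^*m=\nu$. Let $i\ne0$ and $y=m^*\psi_im$.
By Lemma \ref{basis}(ii), $y\in B(I)'=Q_a'\vee Q_b$. Since $m$ commutes with $Q_b$, we have $yq=\bar Y_i(q)y$ for $q\in Q_b$.
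By Lemma \ref{fix}(i) and passage to commutants, there is a faithful normal conditional expectation
\[
\tilde E:N(I)'\to P_a\vee Q_b\cong P_a\vt Q_b .
\]
For $z\in Q_a'$, the operator $\tilde E(zy)$ satisfies the same intertwining relation as $y$.
Each of its slices lies in $Q_b$ and is a morphism from $\id$ to $\bar Y_i$, so it vanishes.
Therefore $\tilde E(qzy)=q\tilde E(zy)=0$ for all $q\in Q_b$ and $z\in Q_a'$.
The products $qz$ span a $\sigma$-weakly dense subspace of $B(I)'$. Hence $\tilde E(y^*y)=0$ and $y=0$.
\end{proof}

Let $(X,e)\in\Z(\D)$ with $X$ localized in $I$. For $Y$ localized in $J$ and $x\in B(I)$, put
\[
\alpha_Y(x)=e_YY(x)\in Q_a.
\]
On $Q_b$ we have $X=\id$ and $XY=YX=Y$. Hence $e_Y$ and $\alpha_Y(x)$ commute with $Y(Q_b)$.
Let $Y'$ also be localized in $J$. A morphism $t\in(Y,Y')$ lies in $Q_b$, so the axioms of a half-braiding give
\begin{equation}\label{alpha}
\alpha_{Y'}(x)\,t=t\,\alpha_Y(x),\qquad e_YY(\alpha_{Y'}(x))=\alpha_{YY'}(x).
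\end{equation}
Define
\[
\Phi_e(x)=\sum_id_i\,\bar r_i^*\,\alpha_{Y_i}(x)\,\bar r_i,\qquad x\in B(I).
\]

\begin{lem}\label{avg}
We have $\Phi_e(x)\in B(I)$, and $\alpha_Y(\Phi_e(x))=\Phi_e(x)$ for all $Y$ localized in $J$. Moreover, $\Phi_e(m^*)\,m=\nu$.
\end{lem}
\begin{proof}
For $q\in Q_b$ we have $\bar r_iq=Y_i(\bar Y_i(q))\bar r_i$, and $\alpha_{Y_i}(x)$ commutes with $Y_i(Q_b)$.
So $\Phi_e(x)\in Q_a\cap Q_b'=B(I)$.

By \eqref{alpha} and Theorem \ref{B}(ii), it is enough to prove invariance for simple $Y$.
For each $i,j$, let $t$ run through an orthonormal basis of isometries in $(Y_j,YY_i)$. By \eqref{alpha},
\begin{align*}
\alpha_Y(\Phi_e(x))&=\sum_id_i\,Y(\bar r_i^*)\,\alpha_{YY_i}(x)\,Y(\bar r_i)\\
&=\sum_{i,j,t}d_i\,Y(\bar r_i^*)\,t\,\alpha_{Y_j}(x)\,t^*\,Y(\bar r_i).
\end{align*}
Put $\hat t=r_j^*\,\bar Y_j(t^*Y(\bar r_i))\in(\bar Y_jY,\bar Y_i)$.
The conjugate equations give $t^*Y(\bar r_i)=Y_j(\hat t)\bar r_j$.
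Frobenius reciprocity preserves the inner products defined by the categorical trace.
So the operators $(d_i/d_j)^{1/2}\,\hat t^{\,*}$ form an orthonormal basis of isometries in $(\bar Y_i,\bar Y_jY)$.
Hence $\sum_{i,t}d_i\,\hat t^{\,*}\hat t=d_j$. Since $\alpha_{Y_j}(x)$ commutes with $Y_j(\hat t^{\,*})$,
\[
\alpha_Y(\Phi_e(x))=\sum_j\bar r_j^*\,\alpha_{Y_j}(x)\,Y_j\Bigl(\sum_{i,t}d_i\,\hat t^{\,*}\hat t\Bigr)\bar r_j=\Phi_e(x).
\]
Finally, $Y_i(m^*)=u_i^*m^*u_i$ and $e_{\id}=1$. By Lemma \ref{orth},
\[
\Phi_e(m^*)\,m=\sum_id_i\,\bar r_i^*\,e_{Y_i}u_i^*\,(m^*\psi_im)=\nu.\qedhere
\]
\end{proof}

The next proposition removes the half-braiding by a change of representative.
\begin{prop}\label{h90}
There is a unitary $w\in B(I)$ such that $e_YY(w)=w$ for all $Y$ localized in $J$, and $w^*X(N(I))w\subset N(I)$.
\end{prop}
\begin{proof}
Let $w_0=\Phi_e(m^*)$. By Lemma \ref{avg}, $w_0$ is right invertible and $e_YY(w_0)=w_0$.
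As $e_Y$ is unitary, $Y(w_0^*w_0)=w_0^*w_0$. By Lemma \ref{fix}(ii), $|w_0|\in N(I)$.
Let $w_0=w_1|w_0|$ be the polar decomposition. Then $w_1w_1^*=1$, and $p=w_1^*w_1$ lies in $N(I)$.
Since $Y$ fixes $|w_0|$ and $p$, we have $e_YY(w_1)=w_1$.

For $x\in N(I)$ we have $Y(x)=x$, and therefore
\[
Y(w_1^*X(x)w_1)=w_1^*\,e_Y\,YX(x)\,e_Y^*\,w_1=w_1^*\,XY(x)\,w_1=w_1^*X(x)w_1 .
\]
By Lemma \ref{fix}(ii) again, $x\mapsto w_1^*X(x)w_1$ is a unital $*$-homomorphism from $N(I)$ into $pN(I)p$.
So $p$ is an infinite projection of $N(I)$. Choose an isometry $s\in N(I)$ with $ss^*=p$, and put $w=w_1s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorems \ref{A} and \ref{B}, $\Psi$ is a fully faithful braided unitary tensor functor. We show that it is essentially surjective.

Choose separated upward arcs $I_1,I_2$, an upward arc $K\supset I_1\cup I_2$, and an arc $J$ left of $K$.
Let $(X,e)\in\Z(\D)$. For $k=1,2$, move $X$ into $I_k$, apply Proposition \ref{h90} with $I=I_k$, and conjugate by $w^*$.
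The half-braiding becomes $w^*e_YY(w)$. We obtain objects $(X_k,e^k)$ unitarily isomorphic to $(X,e)$ such that
$X_k$ is localized in $I_k$ and
\[
X_k(N(I_k))\subset N(I_k),\qquad e^k_Y=1\quad\text{for all $Y$ localized in $J$}.
\]
Let $t:(X_1,e^1)\to(X_2,e^2)$ be a unitary morphism. It lies in $B(K)$.
The relation $te^1_Y=e^2_YY(t)$ says that $Y(t)=t$ for all $Y$ localized in $J$. By Lemma \ref{fix}(ii), $t\in N(K)$.

Define a representation $\rho$ of $\A$ on $\Hh_\bk$ as $\tau^{-1}X_1\pi_\bd$ on $\A_{[I_1]}$ and as $\pi_\bk$ on $\A_{[I_1^c]}$.
It is localized in $I_1$, and $\tau^{-1}(t)$ moves it into $I_2$. By Proposition \ref{two}, $\rho$ is a sector.
The endomorphisms $T_\rho$ and $X_1$ agree on $\pi_\bd(\A_{\HU})$ and are normal on each $Q_c$, so $T_\rho=X_1$.
The half-braidings $e^\rho$ and $e^1$ are both trivial on sectors localized in $J$, so they coincide.
Thus $(X,e)\cong\Psi(\rho)$.

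A half-braiding with $\D^f$ extends uniquely to direct sums, by $e_Y=\sum_kX(s_k)e_{Y_{i_k}}s_k^*$ for $Y=\sum_k\Ad s_k\circ Y_{i_k}$.
So $\Z(\D^f)$ is the full subcategory of $\Z(\D)$ of the pairs with $X\in\D^f$.
By Theorem \ref{B}, $T_\rho\in\D^f$ if and only if $\rho\in\C^f$. Hence $\C^f\simeq\Z(\D^f)$.
For a unitary fusion category, the unitary center is equivalent to the ordinary center, and its global dimension is the square of
that of the category \cite{Mu}. Therefore $\sum_id_i^2=\sqrt\mu$.
\end{proof}

Let $\Phi$ be the map $\Phi_e$ for $X=\id$ and $e=1$, so that $\Phi(x)=\sum_id_i\psi_i^*x\psi_i$.
By Lemmas \ref{avg} and \ref{fix}(ii), $\Phi$ takes values in $N(I)$. On $N(I)$ it is multiplication by $\sum_id_i^2$.
Hence $\Phi=(\sum_id_i^2)E_I$. Comparing $\Phi(m^*)m=\nu$ with $E_I(m^*)m=1$, we get
\begin{equation}\label{nu}
[B(I):N(I)]=\nu=\sqrt\mu,\qquad\Phi=\nu E_I .
\end{equation}

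The following extends Wallick's classification for the toric code \cite{Wa}.
\begin{prop}\label{all}
In the situation of Theorem \ref{C}, suppose also that $P_b'\subset Q_a$ whenever $a<b$.
Let $\sigma$ be a representation of $\A_{\HU}$ on a separable Hilbert space that is normal on every $P_b$ and every $Q_a$.
Then $\sigma$ is a direct sum of representations equivalent to $Y_i\pi_\bd$, $0\le i\le n$.
\end{prop}
\begin{proof}
By Lemma \ref{reg}, $P_c'=Q_c$ for all $c\in\Theta\cap(0,\pi)$. In particular, the representations $\bar Y_i\pi_\bd$ are irreducible.
By (F1), we may assume that $\sigma$ acts on $\Hh_\bd$ and equals $\pi_\bd$ on $\A_{[(0,b)]}$. Then $\sigma(Q_b)\subset Q_b$.
There is also a unitary $u$ with $u\sigma(q)u^*=q$ for $q\in Q_a$, and it commutes with $N(I)$.
The operators $y_i=m^*\psi_ium$ lie in $B(I)'=P_a\vee Q_b$. By \eqref{psii}, $y_i\sigma(q)=\bar Y_i(q)y_i$ for $q\in Q_b$. By \eqref{nu},
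\[
\sum_id_i\psi_i^*y_i=\nu E_I(m^*)\,u\,m=\nu u\ne0.
\]
So some $y_i$ is non-zero, and (F4) gives a non-zero intertwiner from $\sigma$ to $\bar Y_i\pi_\bd$.
Thus $\sigma$ contains $\bar Y_i\pi_\bd$. The same argument applies to each non-zero subrepresentation of $\sigma$.
\end{proof}

\section{Assumption \ref{bsplit}}\label{sec:split}
We first give a sufficient condition. The computation is a variant of one in the proof of \cite[Lemma 7.2]{Og}.
\begin{prop}\label{comm}
Let $\{h_Z\}$ be a finite range interaction on $\A_{\HU}$ whose terms are positive and commute with each other.
If $\omega_\bd$ is the only state that vanishes on every $h_Z$, then Assumption \ref{bsplit} holds.
\end{prop}
\begin{proof}
We omit $\pi_\bd$, and write $\Omega$ for the GNS vector.
By uniqueness and irreducibility, the common kernel of the $h_Z$ is $\mathbb C\Omega$.
Let $A_1,A_2$ be local observables whose supports are farther apart than the range of the interaction.
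Let $p_1$ project onto the common kernel of the terms that meet the support of $A_1$. Let $p_2$ project onto the common kernel of the other terms.
Then $p_1p_2$ is the projection onto $\mathbb C\Omega$, and $[p_2,A_1]=[p_1,A_2]=0$. Hence
\[
\omega_\bd(A_2A_1)=\langle\Omega,A_2\,p_1p_2\,A_1\Omega\rangle=\omega_\bd(A_2)\,\omega_\bd(A_1).
\]
After removal of finitely many sites, $[(0,a)]$ and $[(b,\pi)]$ are farther apart than the range.
So $\omega_\bd$ is a product state on the union of the remaining sets.
The restriction of $\pi_\bd$ to this union is factorial, hence quasi-equivalent to the GNS representation of the product state.
This gives the tensor product decomposition. Restoring the removed sites only adds matrix factors.
\end{proof}
\begin{ex}
Let $\omega_\bk$ be the frustration-free ground state of an abelian quantum double model.
Theorem \ref{C} applies to every boundary state that comes from an interaction as in Proposition \ref{comm}.
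This includes the smooth and rough boundaries of the toric code, which are boundary states by \cite[Example 1.15]{Og}.
No duality or index has to be computed for the boundary.
\end{ex}

We close by showing that Assumption \ref{bsplit} cannot be omitted. The idea is to store the lower half-plane in the boundary row.
\begin{prop}\label{fold}
Let $\omega_\bk$ satisfy Assumptions \ref{haag}, \ref{split} and \ref{index}.
It has a boundary state that satisfies all hypotheses of \cite[Theorem 6.17]{Og} and for which $\M\simeq\C$.
For this state $\Z(\M^f)$ has global dimension $\mu^2$. So $\Psi:\C\to\Z(\M)$ is not an equivalence unless $\mu=1$.
\end{prop}
\begin{proof}
Choose $\Theta$ for the bulk, and fix $\theta\in\Theta\cap(\pi,2\pi)$.
Let $S_-$ and $S_+$ be the sets of sites $(x,0)$ with $x<0$ and $x\ge0$.
Choose a bijection from the sites of $\HU$ onto $\mathbb Z^2$ that fixes each site with $y\ge1$,
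maps $S_-$ onto $S_-\cup[(\pi,\theta)]$, and maps $S_+$ onto $S_+\cup[(\theta,2\pi)]$.
Let $\beta:\A_{\HU}\to\A$ be the induced isomorphism. Put $\omega_\bd=\omega_\bk\beta$, so that $\pi_\bd=\pi_\bk\beta$.
An upward cone contains only finitely many sites with $y=0$. Hence $\omega_\bd$ is a boundary state.

The image of $[(c,\pi)]$ differs from $[(c,\theta)]$ by finitely many sites.
So $P_c'=Q_c$ for $c\in\Theta\cap(0,\pi)$, and this duality is stable under finite changes of the regions.
It implies \cite[Assumptions 1.6 and 1.7]{Og}, with all unitaries there equal to $1$.
The other hypotheses hold by Theorem \ref{B}.

Let $\Gamma=[I]\cap\{y\ge1\}$ for an upward arc $I$. Every sector can be moved into $\Gamma$.
The map $\tau$ is the identity on $\pi_\bk(\A_\Gamma)''$. So the boundary copy of a sector $\rho$ localized in $\Gamma$ is $\rho\beta$.
Since $\beta$ is onto, every intertwiner between two boundary copies is a bulk intertwiner. Thus $\M\simeq\C$.
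The statement on dimensions follows from Theorem \ref{B}(i) and \cite{Mu}.
\end{proof}

\appendix
\section{Facts on factors and subfactors}\label{app}
All von Neumann algebras here have separable preduals. We use the following standard facts \cite{Ta}.
\begin{itemize}
\item[(F1)] Two normal representations of a factor on separable Hilbert spaces are unitarily equivalent if both commutants are properly infinite.
\item[(F2)] If $\G\subset M$ is a type I subfactor, then $M\cong\G\vt(\G'\cap M)$.
Hence $\G'\cap\bigvee_kM_k=\bigvee_k(\G'\cap M_k)$ for an increasing family $M_k\supset\G$.
\item[(F3)] For $N_k\subset M_k$, the relative commutant of $N_1\vt N_2$ in $M_1\vt M_2$ is $(M_1\cap N_1')\vt(M_2\cap N_2')$.
\item[(F4)] The slice maps $\varphi\otimes\id$ separate the points of $M_1\vt M_2$.
If $y(1\otimes\rho(x))=(1\otimes\sigma(x))y$ for all $x\in M_2$, then each slice of $y$ intertwines $\rho$ with $\sigma$.
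\end{itemize}

Let $N\subset M$ be an irreducible inclusion of infinite factors. We recall the following from \cite{Ko,Lo,LR}.
There is at most one normal conditional expectation $E:M\to N$.
The index $\nu$ is the least constant with $\nu E(y)\ge y$ for all $y\ge0$, and $M'\subset N'$ has the same index.
If $\nu<\infty$, there is $v\in M$ with
\[
y=E(yv^*)v\quad(y\in M),\qquad E(vv^*)=1,\qquad v^*v=\nu.
\]
We call $v$ a \emph{basis}. The map $\lambda(n)=E(vnv^*)$ is the dual canonical endomorphism of $N$.
It has dimension $\nu$ and satisfies $vn=\lambda(n)v$.
The coefficient $n\in N$ in $y=nv$ is unique, and $nn^*=E(yy^*)$.

\begin{lem}\label{basis}
Let $N\subset M$ be as above, with $\nu<\infty$.

(i) Let $N_0\subset M_0$ be another such inclusion of index $\nu$, with $M_0\subset M$ and $E(M_0)=N_0$.
Then a basis for $N_0\subset M_0$ is a basis for $N\subset M$.

(ii) Let $M$ act on a Hilbert space, let $v$ be a basis, and let $x\in N'$. Then $v^*xv\in M'$. If $x\ge0$, then $v^*xv\ge x$.
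\end{lem}
\begin{proof}
(i) Let $v$ be a basis for $N_0\subset M_0$, and let $f$ be the Jones projection of $N\subset M$.
Since $E(vv^*)=1$, the operator $v^*fv$ is a projection. The dual conditional expectation sends it to $\nu^{-1}v^*v=1$, so $v^*fv=1$.
For $y\in M$ we get $fy=fyv^*fv=fE(yv^*)v$, hence $y=E(yv^*)v$.

(ii) For $y\in M$, put $n=E(vyv^*)$. Then $vy=nv$ and $yv^*=v^*n$. So $v^*xvy=v^*xnv=v^*nxv=yv^*xv$.
Next, $w=E(v^*)$ satisfies $wv=1$ and $ww^*=1$. For $x\ge0$ we obtain
$x=v^*x^{1/2}w^*wx^{1/2}v\le v^*xv$.
\end{proof}

\end{document}
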